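\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\newtheorem{keycor}[keythm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\D{\mathsf{D}}
\newcommand\T{\mathsf{T}}
\newcommand\cO{\mathcal{O}}
\newcommand\cG{\mathcal{G}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\NS{\operatorname{NS}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Cone{\operatorname{Cone}}
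\newcommand\SL{\operatorname{SL}}
\newcommand\id{\operatorname{id}}
\newcommand\hyperT{\mathsf{hyperT}}

\begin{document}

\title{Derived symmetries and duality for non-flat fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fourier--Mukai duality for relatively minimal genus one fibrations between smooth varieties, in every dimension and with no assumption of flatness. This gives the algebraic form of the Donagi--Pantev duality conjecture with arbitrary degenerate fibres. It also gives derived equivalences for a class of flops with no bound on the fibre dimension. The starting point is a classification of the proper morphisms between smooth varieties whose pullback is spherical, which answers a question of Shinder.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection*{Background}
A morphism with trivial relative canonical bundle is expected to produce autoequivalences of the derived category of its source. Crepant contractions are the birational case of this expectation. Calabi--Yau fibrations are the case of positive relative dimension, and the basic example is the Fourier--Mukai transform along the fibres of an elliptic fibration.

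In both cases the difficulty comes from fibres of large dimension. The fibres of an elliptic fibration may jump in dimension even when the total space and the base are smooth. This already happens for simple Calabi--Yau fourfolds, see Example~\ref{eg.CY4}. The usual construction of the dual fibration, as a moduli space of sheaves on curves, does not apply to such a fibre.

\subsection*{Existing work}
Mukai's transform~\cite{Muk} was extended to elliptic surfaces by Bridgeland~\cite{Bri1}, to flat elliptic threefolds by Bridgeland and Maciocia~\cite{BM}, and to flat families of integral curves by Burban and Kreu{\ss}ler~\cite{BK}. For generic elliptic Calabi--Yau threefolds, C\u{a}ld\u{a}raru showed that the loss of a section is dual to a Brauer class~\cite{Cal}; see also~\cite{Mor}.

Donagi and Pantev conjectured a symmetric duality, which exchanges Tate--Shafarevich classes with Brauer classes~\cite{DP}. They proved cases of it for smooth fibrations and for surfaces with nodal fibres, and identified general singular fibres as the main obstacle. Such dualities are now known for torsors under abelian schemes and for compactified Jacobians~\cite{AKW,Ari,HS}; see~\cite{MSY} for a recent account. All these constructions use flat fibrations.

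On the birational side, flops of threefolds are derived equivalences~\cite{Bri2}, while the D-equivalence conjecture~\cite{Kaw} is much harder once fibres have dimension two or more. Donovan recently constructed a derived symmetry for crepant blowups of a hypersurface along smooth centres, with no bound on the fibre dimension~\cite{Don}. He did so by showing that pullback from the ambient space is spherical. He records Shinder's question of which morphisms have a spherical pullback~\cite[Section~1.7]{Don}.

\subsection*{This paper}
We answer Shinder's question for proper morphisms between smooth varieties. We then use the answer to develop Fourier--Mukai duality for genus one fibrations with arbitrary fibres. No moduli space of sheaves of positive rank is used, and no degenerate fibre needs to be classified. The equivalences are words in a spherical twist and line bundles, glued over the base.

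\subsection{Spherical pullbacks}

\begin{keythm}\label{thm.A}
Let $\psi\colon Y\to S$ be a proper morphism from a smooth space to a smooth variety, and put $r=\dim Y-\dim S$. Then $\psi^*\colon\D(S)\to\D(Y)$ is spherical if and only if one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item $r=-1$, and $Y$ is a crepant resolution of a normal hypersurface in $S$.
\item $r=0$, and $Y$ is a crepant resolution of a normal finite double cover of $S$.
\item $r\geq1$, the bundle $\omega_Y$ is pulled back from $S$, and the general fibre is nonempty and connected, with $H^i(\cO)=0$ for $0<i<r$.
\end{enumerate}
\end{keythm}

Smooth divisors and double covers are standard examples~\cite{Add,Kuz}. Case~(1) for blowups along smooth centres is \cite[Theorem~A]{Don}. Case~(3) for smooth families is \cite[Example~1.13]{KS}, and for flat fibrations see~\cite{AL2}. The point of~(3) is that it places no condition on the special fibres. They are controlled by Koll\'ar's torsion-freeness theorem.

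\subsection{Setting}\label{sect.setting}
For the remaining results we take case~(3) with $r=1$. So let
\[
\pi\colon Y\to B
\]
be a proper morphism from a smooth space to a smooth variety, such that:
\begin{itemize}
\item the generic fibre $C$ is a geometrically connected curve of genus one;
\item $\omega_{Y/B}\cong\pi^*M^\vee$ for a line bundle $M$ on $B$.
\end{itemize}
The second condition is automatic if $Y$ is Calabi--Yau. Let $\T$ be the twist of $\pi^*$, with triangle
\[
\pi^*\pi_*\to\id\to\T\to.
\]
It is an autoequivalence by Theorem~\ref{thm.A}. Write $\ell_N$ for the functor of tensoring by a line bundle~$N$. The \emph{degree} of $N$ means its degree on~$C$. If $\pi$ has a rational section, its closure defines a line bundle of degree one, and we write $\Sigma$ for tensoring by this bundle.

\subsection{Translations}
Although $\pi$ need not be flat, its derived fibres have a smooth relative Picard space $\Pic_{Y/B}$, see Lemma~\ref{lem.pic}. Let $G\to B$ be its identity component, and put $\NS=\Pic_{Y/B}/G$. The generic fibre of $G$ is the Jacobian of~$C$.

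\begin{keythm}\label{thm.B}
In the setting of Section~\ref{sect.setting}:
\begin{enumerate}[label=(\arabic*)]
\item The action of the Jacobian on $C$ extends to an action of $G$ on $Y$. Write $t_g$ for pushforward along the action of a local section~$g$.
\item Let $g$ be a local section of $G$, and $N$ a line bundle of degree $m$. \'Etale locally on the base,
\[
\T\ell_g\T^{-1}\cong t_g\ell_g,\qquad \T t_g\T^{-1}\cong t_g,\qquad \ell_Nt_g\ell_N^{-1}\cong t_g\ell_{-mg}.
\]
\item Translation of $C$ by any line bundle of degree zero extends to a $B$-linear autoequivalence of $\D(Y)$. If $\pi$ has a rational section, so do the inversion and the Fourier--Mukai transform of~$C$.
\end{enumerate}
\end{keythm}

The translations in~(3) are only birational maps of $Y$, and can be undefined along fibres of large dimension.

The main step is to show that $\T\ell_g\T^{-1}$ takes points to points. The elements $g$ with this property form an open submonoid in each fibre of $G$, and these fibres are connected. The argument is modelled on Rouquier's theorem that derived equivalences preserve $\operatorname{Aut}^0\times\Pic^0$~\cite{Rou}.

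\subsection{Duality}
A class $\beta\in H^1(B,G)$ defines a twist $Y_\beta\to B$, obtained by regluing $Y$ along translations. It is again in the setting of Section~\ref{sect.setting}, with the same $G$ and $\NS$. When $\pi$ is flat with a section and integral fibres, $H^1(B,G)$ is the usual Tate--Shafarevich group.

Say that a $\Gm$-gerbe on $Y_\beta$ has \emph{type} $\alpha\in H^1(B,G)$ if it is trivial \'etale locally on~$B$ and its class in $H^1(B,\Pic_{Y_\beta/B})$ is the image of~$\alpha$. By the Leray spectral sequence, such a gerbe exists when an obstruction in $H^3(B,\Gm)$ vanishes, and is then unique up to a gerbe from~$B$. This existence condition plays the role of complementarity in~\cite{DP}.

\begin{keythm}\label{thm.C}
In the setting of Section~\ref{sect.setting}, suppose that $\pi$ has a rational section. Let $\cG$ be a gerbe of type $\alpha$ on $Y_\beta$. Let $(\beta',\alpha')$ be the image of $(\beta,\alpha)$ under an element of $\SL_2(\Z)$. Then there is a gerbe $\cG'$ of type $\alpha'$ on $Y_{\beta'}$, and a $B$-linear equivalence
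\[
\D(Y_\beta,\cG)\simeq\D(Y_{\beta'},\cG').
\]
In particular this holds for $(\beta',\alpha')=(\alpha,-\beta)$.
\end{keythm}

The last statement is the Main Conjecture of~\cite{DP} for smooth $Y$ and $B$, with \'etale classes in place of analytic ones. Here the fibres may be reducible, non-reduced, or of dimension greater than one.

\subsection{Partners and flops}
Now drop the assumption of a rational section. A global section $\nu$ of $\NS$ is given by line bundles $N_i$ over an \'etale cover of $B$, with differences $N_i-N_j$ in~$G$. Let $Y^\nu$ be the twist of $Y$ by this cocycle. Let $e$ be the least positive degree of a line bundle on~$C$.

\begin{keythm}\label{thm.D}
In the setting of Section~\ref{sect.setting}, let $\nu\in H^0(B,\NS)$ have degree~$m$. Then $Y^\nu$ has generic fibre $\Pic^{1-m}C$, and there is a $B$-linear equivalence
\[
\D(Y)\simeq\D(Y^\nu,\delta)
\]
for a class $\delta\in H^2(Y^\nu,\Gm)$ killed by $\gcd(1-m,e)$. In particular:
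\begin{enumerate}[label=(\arabic*)]
\item If $m=1$, then $Y$ is derived equivalent to a Brauer twist of a smooth model of its Jacobian fibration.
\item If $1-m$ is prime to $e$, then $\D(Y)\simeq\D(Y^\nu)$.
\item If $m=0$, then $Y$ and $Y^\nu$ are birational and K-equivalent, and $\D(Y)\simeq\D(Y^\nu)$.
\end{enumerate}
\end{keythm}

Parts (1) and (2) are non-flat versions of the theorems of C\u{a}ld\u{a}raru and Bridgeland--Maciocia. Part~(3) is a case of the D-equivalence conjecture, see Example~\ref{eg.flop}. Together they give a passage from the generic fibre to the total space.

\begin{keycor}\label{cor.E}
Suppose that $\pi$ has a rational section, and let $\alpha,\beta\in H^1(B,G)$. Assume that $\beta=k\alpha$ at the generic point of $B$, with $k$ prime to the order of $\alpha$ there. Then there is a $B$-linear equivalence $\D(Y_\alpha)\simeq\D(Y_\beta)$.
\end{keycor}

If the only automorphisms of the Jacobian of $C$ are $\pm1$, the assumption says exactly that the generic fibres are derived equivalent~\cite{AKW}. It is then also necessary.

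\subsection{The hypersurface twist}
Let $f\colon Y\to W$ be a crepant resolution of a Weierstrass model over~$B$. Then $W$ is a hypersurface in a $\PP^2$-bundle $P$. Write $h\colon Y\to P$ for the composite. Donovan's \emph{hypersurface twist}~\cite[Section~1.6]{Don} is
\[
\hyperT=\T_{h^*}(-)\otimes f^*\mathcal N_{W/P}[-2].
\]
It measures the failure of the relations of $\SL_2(\Z)$.

\begin{keythm}\label{thm.F}
In the setting of Section~\ref{sect.setting}, suppose that $\pi$ has a regular section.
\begin{enumerate}[label=(\arabic*)]
\item There is an isomorphism $\T\Sigma\T\cong\Sigma\T\Sigma$.
\item If $Y$ is a crepant resolution of a Weierstrass model, with its zero section, then
\[
(\T\Sigma)^6\cong\hyperT(-)\otimes\pi^*M^{6}[2].
\]
\end{enumerate}
\end{keythm}

\subsection{Further questions}
We do not prove the D-equivalence conjecture for all minimal models of a genus one fibration. The models compared in Theorem~\ref{thm.D} are \'etale locally isomorphic over $B$, and other flops need a new idea. For the same reason, we construct a smooth Jacobian only when $\NS$ has a section of degree one. We do not treat the analytic classes allowed in~\cite{DP}, or singular bases.

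\subsection*{Conventions}
We work over $\C$. A \emph{smooth space} is a smooth, connected, separated algebraic space of finite type, for instance a smooth variety. Resolutions are proper but need not be projective. Points are closed points unless stated otherwise. Cohomology with values in $G$, $\Pic$, $\NS$ or $\Gm$ is \'etale. We write $\D$ for the stable $\infty$-category of perfect complexes, possibly twisted by a gerbe. Functors and fibre products are derived. For $U\to B$ we put $Y_U=Y\times_BU$, which is smooth if $U$ is smooth over~$B$.

\section{Preliminaries}

\subsection{Spherical functors}
Let $F$ be a Fourier--Mukai functor with adjoints $L\dashv F\dashv R$. Its twist and cotwist are defined by triangles
\[
FR\to\id\to\T_F\to,\qquad \mathsf C_F\to\id\to RF\to.
\]
It is \emph{spherical} if both are autoequivalences. We use the following criterion.

\begin{thm}\label{thm.sph}
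The functor $F$ is spherical if and only if $\mathsf C_F$ is an autoequivalence and the kernels of $R$ and $\mathsf C_FL[1]$ are isomorphic.
\end{thm}

With the canonical map $R\to\mathsf C_FL[1]$ as the isomorphism, this is \cite[Theorem~5.1]{AL1}. That any isomorphism will do is shown in \cite[Section~3]{Mea}, by a formal argument with the adjunctions; see also~\cite{Add}.

\subsection{Direct images}

\begin{thm}[{\cite[Theorem~2.1, Proposition~7.6]{Kol}}]\label{thm.kol}
Let $\psi\colon Y\to S$ be a proper surjection from a smooth space to a smooth variety, with connected general fibre of dimension~$r$. Then each $R^i\psi_*\omega_Y$ is torsion-free, and $R^r\psi_*\omega_Y\cong\omega_S$.
\end{thm}

Koll\'ar states this for projective varieties. We reduce to that case by Chow's lemma, compactification and resolution, since $p_*\omega_{Y'}\cong\omega_Y$ for a proper birational map $p\colon Y'\to Y$ of smooth spaces.

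\subsection{Linear functors}
A $B$-linear functor on $\D(Y)$ is given by a kernel on $Y\times_BY$~\cite{BFN}. It has a base change along any $U\to B$. On quasi-coherent complexes, these base changes commute with pullback and pushforward along the maps $Y_{U'}\to Y_U$. The twist $\T$ and its inverse are $B$-linear, and have bounded coherent kernels.

Call a $U$-linear autoequivalence of $\D(Y_U)$ \emph{standard} if it is $t_*\ell_N$, for an automorphism $t$ over $U$ and a line bundle~$N$. Its kernel is $N$ on the graph of~$t$, so it determines $t$ and~$N$.

\begin{lem}\label{lem.points}
Let $U$ be smooth over $B$, and let $\Theta$ be a $U$-linear autoequivalence of $\D(Y_U)$ with bounded coherent kernel. The set of points $y$ for which $\Theta(\cO_y)$ is the structure sheaf of a point is open. If it is all of $Y_U$, then $\Theta$ is standard.
\end{lem}

\begin{proof}
This is the usual argument, see \cite[Lemma~3.31, Corollaries~5.23 and~6.14]{Huy}. The support of the kernel is proper over the first factor. Near such a point $y$, the kernel is therefore a sheaf which is finite and flat of length one over that factor. So it is a line bundle on the graph of a morphism~$t$ over~$U$. If $t$ is defined everywhere, then $t_*$ is an equivalence, and so $t$ is an isomorphism.
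\end{proof}

\subsection{Curves}
On a curve of genus one over an algebraically closed field, $\T$ is the twist by $\cO$~\cite{ST}. The defining triangle gives, for a point $y$ and a line bundle $L$ of degree zero,
\begin{equation}\label{eq.curve}
\T(\cO(y))\cong\cO_y,\qquad \T(\cO_y)\cong\cO(-y)[1],\qquad \T(L)\cong L.
\end{equation}
It takes an object of rank $r$ and degree $d$ to one of rank $r-d$ and degree~$d$.

\section{Spherical pullbacks}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
The adjoints of $\psi^*$ are $R=\psi_*$ and $L=\psi_*(-\otimes\omega_{Y/S}[r])$. By the projection formula, the cotwist is tensoring by the perfect complex $\mathcal C$ in the triangle
\begin{equation}\label{eq.cotwist}
\mathcal C\to\cO_S\to\psi_*\cO_Y\to.
\end{equation}
This is an autoequivalence if and only if $\mathcal C$ is a shifted line bundle. The kernels of $R$ and $\mathsf C_{\psi^*}L[1]$ are the pushforwards of $\cO_Y$ and $\psi^*\mathcal C\otimes\omega_{Y/S}[r+1]$ along the graph of~$\psi$. So by Theorem~\ref{thm.sph}, $\psi^*$ is spherical if and only if there is a line bundle $M$ on $S$ with
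\begin{equation}\label{eq.crit}
\mathcal C\cong M[-r-1],\qquad\omega_{Y/S}\cong\psi^*M^\vee.
\end{equation}

Suppose that \eqref{eq.crit} holds. By \eqref{eq.cotwist}, $\mathcal C$ lies in non-negative degrees, so $r\geq-1$.

If $r=-1$, then $M\to\cO_S$ is the ideal of a Cartier divisor $X$, and $\psi_*\cO_Y=\cO_X$. Hence $X$ is normal and $Y\to X$ has connected fibres. The dimensions agree, so $Y\to X$ is birational. It is crepant because $\omega_{X/S}\cong M^\vee|_X$.

If $r=0$, then $\psi_*\cO_Y$ is an extension of $M$ by $\cO_S$. So the Stein factorization of $\psi$ passes through a normal double cover $X\to S$, and $Y\to X$ is birational. It is crepant because $\omega_{X/S}$ is the pullback of $M^\vee$.

If $r\geq1$, then $R^0\psi_*\cO_Y=\cO_S$ and $R^r\psi_*\cO_Y=M$, and the other direct images vanish. This gives~(3).

Conversely, in cases (1) and (2) let $f\colon Y\to X$ be the crepant resolution. Then $f_*\cO_Y=\cO_X$ by Grauert--Riemenschneider vanishing. So \eqref{eq.crit} holds with $M=\cO_S(-X)$ in case~(1). In case~(2) it holds with $M$ the trace-free part of $\cO_X$, which is reflexive of rank one and hence invertible.

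In case (3) write $\omega_{Y/S}\cong\psi^*M^\vee$. Then
\[
R^i\psi_*\cO_Y\cong R^i\psi_*\omega_Y\otimes\omega_S^\vee\otimes M.
\]
By Theorem~\ref{thm.kol} these sheaves are torsion-free, and the one with $i=r$ is~$M$. Those with $i\neq0,r$ vanish at the generic point, so they vanish. Finally $R^0\psi_*\cO_Y=\cO_S$, since the general fibre is connected and $S$ is normal. This gives \eqref{eq.crit}.
\end{proof}

In the setting of Section~\ref{sect.setting} we have obtained a triangle and an isomorphism
\begin{equation}\label{eq.push}
\cO_B\to\pi_*\cO_Y\to M[-1]\to,\qquad\T(\cO_Y)\cong\pi^*M.
\end{equation}
Both persist after any derived base change.

\section{Translations}

From now on we work in the setting of Section~\ref{sect.setting}.

\begin{lem}\label{lem.pic}
The stack of line bundles on the derived spaces $Y_U$ is a $\Gm$-gerbe over a smooth commutative group algebraic space $\Pic_{Y/B}$, of relative dimension one over~$B$. The identity components of the fibres form an open subgroup~$G$.
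\end{lem}

\begin{proof}
The morphism $\pi$ is proper, and has finite Tor amplitude because $B$ is smooth. So the derived mapping stack $\operatorname{Map}_B(Y,\mathrm B\Gm)$ is algebraic and locally almost of finite presentation~\cite[Theorem~5.1.1]{HLP}. Its tangent complex is the pullback of $\pi_*\cO_Y[1]$. By \eqref{eq.push} this has Tor amplitude $[-1,0]$, so the stack is smooth over $B$, and hence classical.

For a classical scheme $U$, \eqref{eq.push} also shows that $\cO_{Y_U}$ has no negative cohomology, and has $H^0=\cO(U)$. So we have an ordinary Artin stack with automorphism groups~$\Gm$. Its rigidification is $\Pic_{Y/B}$, with Lie algebra~$M$. Openness of $G$ follows from smoothness, as in \cite[Expos\'e~VI$_{\mathrm B}$, 3.10]{SGA3}.
\end{proof}

Every section of $G$ over $U$ is represented, \'etale locally on $U$, by a line bundle on~$Y_U$. This bundle is unique up to a line bundle from~$U$. Thus $\ell_g$ is well defined locally.

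\begin{prop}\label{prop.standard}
Let $U$ be smooth over $B$, and let $L$ be a line bundle on $Y_U$ with class $g\in G(U)$. Then $\Theta_L=\T\ell_L\T^{-1}$ is standard. Write it as $t_*\ell_N$. Over each generic point of $U$, the map $t$ is translation by $g$, and $N$ has class~$g$.
\end{prop}

\begin{proof}
Fix a point $b\in B$. A point $x$ of the group $G_b$ is a line bundle on the derived fibre $Y_b$. It gives an autoequivalence $\Theta_x=\T\ell_x\T^{-1}$ of the quasi-coherent derived category of~$Y_b$. Call $x$ \emph{good} if $\Theta_x$ takes the structure sheaf of every point to the structure sheaf of a point. The identity is good. A sum of good points is good, because $\Theta_{x+x'}\cong\Theta_x\Theta_{x'}$.

Take any pair $(U,L)$ as in the statement, and a point $u\in U$ over $b$ with $g(u)=x$. The closed immersion $i\colon Y_b\to Y_U$ over $u$ satisfies $i_*\Theta_x\cong\Theta_Li_*$. The functor $i_*$ is t-exact and preserves the length of cohomology sheaves. So $x$ is good if and only if $\Theta_L(\cO_y)$ is the structure sheaf of a point for every $y$ over~$u$. By Lemma~\ref{lem.points} and properness of $Y_U\to U$, this is an open condition on~$u$.

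Apply this to \'etale charts of $G$ which carry a universal line bundle. We find that the good points form a nonempty open subset $V$ of~$G_b$. The group $G_b$ is smooth and connected, hence irreducible. So for every $x\in G_b$ the open sets $V$ and $x-V$ meet, and $x$ is a sum of two good points. Thus all points are good, and $\Theta_L$ is standard by Lemma~\ref{lem.points}.

On a geometric generic fibre, \eqref{eq.curve} gives $\Theta_L(\cO_y)\cong\T(\cO(y)\otimes L)\cong\cO_{y+g}$ and $\Theta_L(\cO)\cong L$. Line bundles of degree zero are invariant under translation, so the last claim follows.
\end{proof}

The next lemma lets us check identities in $G$ on the generic fibre.

\begin{lem}\label{lem.inj}
Let $U$ be connected and smooth over $B$. If $g\in G(U)$ vanishes at the generic point of $U$, then $g=0$.
\end{lem}

\begin{proof}
The claim is \'etale local, so let $L$ represent~$g$. The automorphism $t$ of Proposition~\ref{prop.standard} is generically the identity. Since $Y_U$ is integral and separated, it is the identity. So $\T\ell_L\cong\ell_N\T$. Apply this to $\cO$ and use \eqref{eq.push}. We get a triangle
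\[
\pi^*\pi_*L\to L\xrightarrow{\ s\ }N\otimes\pi^*M\to.
\]
The bundle $L$ is trivial on the generic fibre, so the first term is generically nonzero. Hence $s$ is not generically invertible, and so $s=0$.

It follows that every derived fibre of $\pi_*L$ has dimension one in degrees $0$ and $1$, and vanishes otherwise. As $U$ is reduced, both cohomology sheaves of $\pi_*L$ are line bundles. Taking $\mathcal H^0$ in the triangle now gives $L\cong\pi^*R^0\pi_*L$. So $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
(1) The automorphism $t$ in Proposition~\ref{prop.standard} depends only on $g$. It is compatible with all morphisms between smooth $B$-schemes, by base change of kernels. As $G$ is smooth over $B$, descent gives a morphism $G\times_BY\to Y$. The axioms of an action hold generically, and hence everywhere.

(2) In the same way, $g\mapsto[N]$ defines a morphism $G\to\Pic_{Y/B}$ preserving the zero section. The fibres of $G$ are connected, so it lands in~$G$. It is generically the identity. So it is the identity, by Lemma~\ref{lem.inj} applied to charts of~$G$. This proves the first formula.

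The second formula holds because any automorphism over the base commutes with the counit $\pi^*\pi_*\to\id$.

For the third, let $N$ have degree $m$, and consider the morphism $G\to\Pic_{Y/B}$ taking $g$ to the class of $t_g(N)\otimes N^\vee$. It preserves the zero section, so it lands in~$G$. It is generically multiplication by $m$. By Lemma~\ref{lem.inj} we get
\begin{equation}\label{eq.square}
[t_g(N)]=[N]+mg\qquad\text{in }\Pic_{Y/B}.
\end{equation}
The formula follows from this and the projection formula.

(3) A line bundle of degree zero on $C$ extends to a line bundle $L$ on the smooth space~$Y$. Over the open set where $\pi$ is smooth, its class lies in~$G$. So by~(2), the autoequivalence $\T\ell_L\T^{-1}\ell_L^{-1}$ of $\D(Y)$ restricts to the translation on~$C$.

Let $\sigma$ be a rational section, taken as the origin of $C$. On the geometric generic fibre, \eqref{eq.curve} gives
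\[
\Sigma\T\Sigma(\cO_y)\cong\cO(\sigma-y)[1],\qquad(\T\Sigma)^3(\cO_y)\cong\cO_{-y}[1].
\]
So $\Sigma\T\Sigma[-1]$ restricts to a Poincar\'e transform, and $(\T\Sigma)^3[-1]$ restricts to the inversion composed with a line bundle. That line bundle extends to $Y$ and may be cancelled.
\end{proof}

\section{Duality}

By \eqref{eq.square}, $G$ acts trivially on $\NS$ and on line bundles of degree zero. So the twists $Y_\beta$ have the same $G$ and $\NS$ as~$Y$. They are smooth spaces, proper over~$B$. Translations act trivially on invariant one-forms, so the twists also have the same~$M$.

Again by \eqref{eq.square}, the functors $t_a$ and $\ell_b$ commute locally. By Lemma~\ref{lem.inj}, the functor $t_a\ell_b$ determines $(a,b)$. So these functors form a copy of $G\times G$ in the sheaf of isomorphism classes of linear autoequivalences. Theorem~\ref{thm.B}(2) says that $\T$ and $\Sigma$ normalize it, and act by
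\begin{equation}\label{eq.matrices}
\T\colon(a,b)\mapsto(a+b,\,b),\qquad\Sigma\colon(a,b)\mapsto(a,\,b-a).
\end{equation}

\begin{defn}
Let $\mathcal E=\D(Y',\cG')$, for a gerbe $\cG'$ on a smooth space $Y'$ proper over~$B$. An \emph{atlas} for $\mathcal E$ is an \'etale cover $\{U_i\}$ of $B$ with $U_i$-linear equivalences
\[
\Gamma_i\colon\mathcal E_{U_i}\to\D(Y_{U_i}),
\]
such that $\Gamma_i\Gamma_j^{-1}$ is locally isomorphic to $t_{\beta_{ij}}\ell_{\alpha_{ij}}$ for sections $\beta_{ij},\alpha_{ij}$ of~$G$. These sections form cocycles. We call their classes $(\beta,\alpha)$ the \emph{class} of the atlas.
\end{defn}

The following is an instance of \'etale twisting of categories, as in~\cite{Ant,AKW}.

\begin{lem}\label{lem.atlas}
If $\cG$ is a gerbe of type $\alpha$ on $Y_\beta$, then $\D(Y_\beta,\cG)$ has an atlas of class $(\beta,\alpha)$. Conversely, an atlas of class $(\beta,\alpha)$ for $\mathcal E$ gives a gerbe $\cG$ of type $\alpha$ on $Y_\beta$, and a $B$-linear equivalence $\mathcal E\simeq\D(Y_\beta,\cG)$ which is given locally by the $\Gamma_i$.
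\end{lem}

\begin{proof}
For the first claim, choose a cover trivializing both the twist $\beta$ and the gerbe. After refining the cover and changing the trivializations, the transition line bundles represent a cocycle for $\alpha$. This gives the atlas.

For the converse, let $\mathcal A$ be the stack of linear autoequivalences of $\D(Y_U)$, on the \'etale site of~$B$. Let $\mathcal S$ be the stack of pairs $(t,N)$, with $t$ an automorphism of $Y_U$ over $U$ and $N$ a line bundle on $Y_U$. This is the group stack of automorphisms of the trivial gerbe on $Y$ over~$B$.

The kernel of a standard functor lies in the heart of the t-structure on $Y_U\times_UY_U$. So it has no negative self-extensions, and its automorphisms are those of~$N$. Hence $\mathcal S\to\mathcal A$ is an equivalence onto a union of components.

The local linear equivalences $\mathcal E_U\to\D(Y_U)$ form an $\mathcal A$-torsor. By the previous paragraph, those which differ locally from the $\Gamma_i$ by standard functors form an $\mathcal S$-torsor. Twist the trivial gerbe on $Y$ by this torsor. We get a gerbe $\cG$ on the space glued by the $\beta_{ij}$, with transition classes $\alpha_{ij}$. Both $\mathcal E$ and $\D(Y_\beta,\cG)$ are the twist of $\D(Y)$ by this torsor, by \'etale descent for perfect complexes.
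\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
The two matrices in \eqref{eq.matrices} generate $\SL_2(\Z)$. So the given element is induced by a word $\Gamma$ in $\T$ and $\Sigma$, which is a $B$-linear autoequivalence of $\D(Y)$. Take an atlas $(\Gamma_i)$ of class $(\beta,\alpha)$ for $\D(Y_\beta,\cG)$. The transition functors of $(\Gamma\circ\Gamma_i)$ are the conjugates by $\Gamma$ of those of $(\Gamma_i)$. So $(\Gamma\circ\Gamma_i)$ is an atlas of class $(\beta',\alpha')$ for the same category, and Lemma~\ref{lem.atlas} applies. The word $\T\Sigma\T$ gives $(\beta',\alpha')=(\alpha,-\beta)$.
\end{proof}

\begin{rem}
If $\pi$ is projective and $\beta$ is torsion, then $Y_\beta\to B$ is projective. Indeed, a relatively ample bundle defines a section of $\NS$ on $Y_\beta$. By \eqref{eq.square}, the obstruction to lifting it to $\Pic_{Y_\beta/B}$ is a multiple of~$\beta$. The group $H^2(B,\Gm)$ is torsion, so some positive multiple of the section comes from a line bundle. This bundle is ample on each fibre.
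\end{rem}

\section{Partners and flops}

\begin{proof}[Proof of Theorem~\ref{thm.D}]
Choose line bundles $N_i$ representing $\nu$ on a cover $\{U_i\}$, and put $g_{ij}=N_i-N_j\in G$. Consider the equivalences
\[
\Gamma_i=\T\ell_{N_i}\colon\D(Y_{U_i})\to\D(Y_{U_i}).
\]
By Theorem~\ref{thm.B}(2), locally $\Gamma_i\Gamma_j^{-1}\cong t_{g_{ij}}\ell_{g_{ij}}$. So they form an atlas for $\D(Y)$, and Lemma~\ref{lem.atlas} gives an equivalence
\[
\Phi\colon\D(Y)\to\D(Y^\nu,\delta).
\]

A point of the generic fibre of $Y^\nu$ is a collection of points $y_i$ of $C$ with $y_i=y_j+g_{ij}$. The class of $\cO(y_i)\otimes N_i^\vee$ is then independent of~$i$. This identifies the generic fibre with $\Pic^{1-m}C$.

Let $A$ be a line bundle of degree $d$ on~$Y$. Locally $\Phi(A)$ is $\T(A\otimes N_i)$, which has rank $1-m-d$. The determinant of a $\delta$-twisted perfect complex of rank $n$ is an $n\delta$-twisted line bundle, so $n\delta=0$. Taking $d=0$ and $d=e$ shows that $\gcd(1-m,e)$ kills~$\delta$.

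Parts (1) and (2) follow. If $m=0$, then $\delta=0$ and the generic fibre is $\Pic^1C=C$. The resulting birational map is locally a translation, so it matches the local generators of $\omega_{Y/B}$ and $\omega_{Y^\nu/B}$ coming from $M^\vee$. It is therefore a K-equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.E}]
Represent $\alpha$ and $\beta$ by cocycles on a common cover. Let $N$ be a line bundle of degree one on~$Y$. Its copies on the charts of $Y_\alpha$ define a section $\nu_1$ of $\NS$ of degree one. By \eqref{eq.square}, its cocycle is $-\alpha_{ij}$.

Apply Theorem~\ref{thm.D} to $Y_\alpha$ and $\nu=(1-k)\nu_1$. The new fibration is $Y_{k\alpha}$. The period and the index of a curve of genus one have the same prime factors~\cite{LT}, so $k$ is prime to the index of the generic fibre of $Y_\alpha$. Hence $\D(Y_\alpha)\simeq\D(Y_{k\alpha})$.

The class $\epsilon=\beta-k\alpha$ is generically trivial. So $Y_\epsilon$ has a rational section, and hence a line bundle of degree one. Its restrictions $N_i$ to the charts satisfy $N_i-N_j=\epsilon_{ij}$, by \eqref{eq.square}. The bundles $N_i\otimes N^\vee$ have degree zero, so their classes are invariant under~$G$. They therefore define a section of $\NS$ of degree zero on $Y_{k\alpha}$, with cocycle $\epsilon_{ij}$. Theorem~\ref{thm.D}(3) gives $\D(Y_{k\alpha})\simeq\D(Y_\beta)$.
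\end{proof}

\section{The hypersurface twist}

We need a variant of the factorization of twists due to Halpern-Leistner--Shipman and Kuznetsov~\cite{HLS,Kuz}.

\begin{lem}\label{lem.factor}
Let $F$ be a functor with right adjoint $R$, whose source has a semiorthogonal decomposition $\langle\mathsf A,\mathsf B\rangle$ into admissible subcategories. Suppose that $\Hom^*(a,b)\to\Hom^*(Fa,Fb)$ is bijective for all $a\in\mathsf A$ and $b\in\mathsf B$. Then $\T_F\cong\T_{F|\mathsf A}\T_{F|\mathsf B}$.
\end{lem}

\begin{proof}
Let $p\to\id$ and $q\to\id$ be the counits for the inclusions of $\mathsf A$ and $\mathsf B$. The functor $\Cone(q\to\id)$ lands in $\mathsf A$, so it is killed by $\Cone(p\to\id)$. Hence $\id$ is the pushout of $p\leftarrow pq\to q$. It follows that $FR$ is the pushout of
\[
FpR\leftarrow FpqR\to FqR.
\]
By hypothesis, the unit gives an isomorphism $pq\to pRFq$. So $\T_F$ is the total cone of the square with vertices $FpRFqR$, $FpR$, $FqR$ and $\id$. This total cone is $\T_{F|\mathsf A}\T_{F|\mathsf B}$.
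\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.F}]
(1) Let $\sigma\colon B\to Y$ be the section. It is a Cartier divisor, with normal bundle $M$ by adjunction. The twist of $\sigma_*$ is $\Sigma$, see \cite[Section~2.3]{Don}.

Restriction to $\sigma$ splits the triangle \eqref{eq.push}, so $\pi_*\cO(-\sigma)\cong M[-1]$. By duality, $\pi_*\cO(\sigma)$ is a line bundle. The canonical section generates it, since the cokernel is torsion and embeds in~$M$. So $\T(\cO(\sigma))\cong\sigma_*M$, and by linearity
\[
\T\Sigma\pi^*\cong\sigma_*(-\otimes M).
\]
Taking twists of both sides gives $(\T\Sigma)\,\T\,(\T\Sigma)^{-1}\cong\Sigma$. This is the braid relation, obtained as in~\cite{ST}.

(2) For a Weierstrass model we have $\cO_P(1)|_W\cong\cO(3\sigma)$, and $\mathcal N_{W/P}\cong\cO(9\sigma)\otimes M^{-6}$. The functor $h^*$ is spherical by Theorem~\ref{thm.A}, and its cotwist is tensoring by $\cO_P(-W)$. Use the decomposition
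\[
\D(P)=\langle\,\D(B),\ \D(B)(1),\ \D(B)(2)\,\rangle.
\]
The bundles $\cO_P(-1)$ and $\cO_P(-2)$ have zero pushforward to $B$, so Lemma~\ref{lem.factor} applies twice. The three factors are the conjugates of $\T$ by $\id$, $\Sigma^3$ and $\Sigma^6$. Thus
\[
\T_{h^*}\cong(\T\Sigma^3)^3\,\Sigma^{-9}.
\]

In the braid group, $(\T\Sigma^3)^3=(\T\Sigma)^6$. Indeed, the left side has exponent sum $12$, and it maps to the identity in $\SL_2(\Z)$ by \eqref{eq.matrices}. The kernel of this map is generated by the right side. So $(\T\Sigma)^6\cong\T_{h^*}\Sigma^9$. Finally $\Sigma^9$ commutes with $\T_{h^*}$, because $\cO(9\sigma)$ is pulled back from~$P$. The formula for $\mathcal N_{W/P}$ gives the result.
\end{proof}

\section{Examples}

\begin{eg}
Let $V$ be a smooth projective variety of dimension~$d$. Let $E$ be a globally generated bundle of rank $d-1$ with $\det E\cong\omega_V^\vee$, whose general section vanishes on a nonempty connected curve. Put
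\[
B=H^0(V,E),\qquad Y=\{(x,s)\in V\times B: s(x)=0\}.
\]
Then $Y$ is a vector bundle over $V$, and $\omega_Y$ is trivial. So we are in the setting of Section~\ref{sect.setting}, and the fibre over $0$ is all of~$V$. Taking $V=\PP^d$ and $E=\cO(3)\oplus\cO(1)^{\oplus d-2}$ gives fibres of any dimension $d\geq2$.
\end{eg}

\begin{eg}\label{eg.CY4}
Let $V$ be a del Pezzo surface of degree two, and let $Y\subset V\times\PP^3$ be a general anticanonical divisor. This is a smooth Calabi--Yau fourfold, with a genus one fibration over $\PP^3$. Since $h^0(\omega_V^\vee)=3$, the fibre is $V$ over the $64$ common zeroes of three quartics. Each $(-1)$-curve in $V$ gives a rational section. By Theorem~\ref{thm.B}, the Fourier--Mukai transform and all Mordell--Weil translations extend to autoequivalences of $\D(Y)$.
\end{eg}

\begin{eg}\label{eg.flop}
Keep this $V$, and let $Y_0\to B_0=H^0(V,\omega_V^\vee)\cong\mathbb A^3$ be the universal anticanonical curve. Let $L$ be the difference of two distinct $(-1)$-curves, pulled back to~$Y_0$. It has degree zero. Let $Z\subsetneq B_0$ be the closed set where its class does not lie in $G$. Then $0\in Z$.

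Translation by $L$ is not an automorphism near the fibre $V$ over~$0$. To see this, note that every vertical divisor of $Y_0$ is pulled back from~$B_0$. So an automorphism extending the translation would induce an automorphism of $V$ taking $\omega_V^\vee$ to $\omega_V^\vee\otimes L^{2}$, which is impossible.

Choose a polynomial $\phi$ vanishing on $Z$, with $1+\phi$ not a square. Let $B=\{u^2=1+\phi\neq0\}$, and let $Y$ be the pullback of $Y_0$ along the \'etale map $B\to B_0$. The preimage of $Z$ is a disjoint union $Z_+\sqcup Z_-$. Define $\nu$ to be $L$ on $B\smallsetminus Z_-$ and zero on $B\smallsetminus Z_+$. Then $Y\dashrightarrow Y^\nu$ is a K-equivalence of smooth fourfolds. It is an isomorphism away from $Z_+$, and is not an isomorphism near the del Pezzo surface over~$Z_+$. By Theorem~\ref{thm.D}, the two fourfolds are derived equivalent.
\end{eg}

\begin{eg}
Let $Y_1,Y_2\to B$ be as in Section~\ref{sect.setting}, with rational sections. Let $Y$ be a smooth space with a proper birational morphism to the main component of $Y_1\times_BY_2$, and suppose that $\omega_Y$ is pulled back from~$B$. Each projection $Y\to Y_i$ is again in the setting of Section~\ref{sect.setting}. Composing the two transforms from Theorem~\ref{thm.B} extends the Fourier--Mukai transform of the generic abelian surface of $Y\to B$ to an autoequivalence of $\D(Y)$.
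\end{eg}

\end{document}
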